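\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\GG}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lag}{\mathscr L}
\newcommand{\Ld}{\mathscr L^{\mathrm d}}
\newcommand{\sh}{\mathsf T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Lagrangian Multiforms for Generalised Gaudin Models\\ in Continuous and Discrete Time}
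\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Lagrangian multiform with both continuous and discrete times for cyclotomic Gaudin models and for the Gaudin model of every nondegenerate classical $r$-matrix of a simple Lie algebra, skew-symmetric or not. Poles of any order and all coadjoint orbits are allowed. The Euler--Lagrange equations are the Lax hierarchy together with its B\"acklund transformations. The closure relations hold exactly once the branches of these transformations are chosen consistently. The continuous part extends a theorem of Caudrelier, Singh and Vicedo and answers their question on generalised Gaudin models. We also construct a measure for the discrete steps and prove that, for spin chains and small steps, the path integral is the same along all monotone lattice paths with given ends. As an example, we obtain a discrete Lagrangian for the coupled Toda--DST system.

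\medskip
\noindent\emph{Key words:} Lagrangian multiforms; Gaudin models; classical $r$-matrix; B\"acklund transformations; path integrals.
\end{abstract}

\section{Introduction}

The flows of an integrable system can be performed in any order, whether they are the continuous flows of its hierarchy or the discrete steps given by its B\"acklund transformations. Lagrangian multiforms, introduced in \cite{LN}, express this by a variational principle. For finite-dimensional systems the theory was developed in \cite{Su,YKLN}.

We use the multi-time $\ZZ^m\times\RR^p$, with points $(n,t)$, unit shifts $\sh_i$ and derivatives $\partial_k=\partial/\partial t^k$. A Lagrangian $1$-form consists of coefficients $\Lag_k$ for the continuous directions and Lagrangians $\Ld_i$ for the edges from $(n,t)$ to $(n+e_i,t)$. A path $\Gamma$ made of smooth arcs and edges has the action
\begin{equation}\label{action}
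S_\Gamma=\sum_{\text{arcs}}\int\sum_k\Lag_k\,\dd t^k+\sum_{\text{edges}}\pm\Ld_i ,
\end{equation}
where the sign records the direction in which an edge is traversed. A \emph{solution} is a field configuration which makes $S_\Gamma$ critical for every embedded path $\Gamma$, with the fields fixed at the ends of $\Gamma$. The \emph{closure relations} are
\begin{gather}
\partial_j\Lag_k=\partial_k\Lag_j,\qquad \partial_k\Ld_i=\sh_i\Lag_k-\Lag_k,\label{cl1}\\
\Ld_i+\sh_i\Ld_j=\Ld_j+\sh_j\Ld_i .\label{cl2}
\end{gather}
They say that the action of a solution is unchanged by deformations of the path.

A generalised Gaudin model \cite{Sk} starts from a solution of the classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r_{12}(\lambda,\mu),r_{13}(\lambda,\nu)]+[r_{12}(\lambda,\mu),r_{23}(\mu,\nu)]+[r_{32}(\nu,\mu),r_{13}(\lambda,\nu)]=0 ,
\end{equation}
which is nondegenerate but need not be skew-symmetric. Its Lax matrix is
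\begin{equation}\label{gaudin}
L(\mu)=\sum_a\Tr_1\bigl(r_{12}(\zeta_a,\mu)A_{a,1}\bigr),
\end{equation}
or a version of this with higher-order poles.

Building on \cite{CDS}, Caudrelier, Singh and Vicedo \cite[Theorem~3.6]{CSV} obtained a multiform in continuous time for the cyclotomic $r$-matrix, with simple poles at the non-zero sites and double poles at $0$ and $\infty$. They asked for an extension to the $r$-matrices of \cite{AMS}. Since then, Caudrelier and Harland \cite{CH} have attached a phase-space $1$-form to any family of commuting Hamiltonians, and Hitchin systems, including the elliptic Gaudin model, have been treated in \cite{CHSV}. All these results have $m=0$.

In discrete time, multiforms have been found model by model, for Calogero--Moser and Toda-type systems \cite{BPS,Su,YKLN}. Generating functions of B\"acklund transformations are known for the $\mathfrak{sl}_2$ Gaudin magnet \cite{HKR} and the discrete self-trapping (DST) model \cite{KSS}, and Lagrangians for certain refactorisation maps are given in \cite{Dz}. The quantum counterpart of \eqref{cl2} is path independence of the propagator. It was proposed and proved for quadratic Lagrangians by King and Nijhoff \cite{KN}; see also \cite{KY}.

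Our goal is a single construction for all Gaudin models and both kinds of time. The Lagrangians are
\begin{equation}\label{lags}
\Lag_k=\langle\Lambda,\varphi^{-1}\partial_k\varphi\rangle-H_k(L),\qquad
\Ld_i=F\bigl(\varphi^{-1}M_i^{-1}\,\sh_i\varphi\bigr).
\end{equation}
Here $\varphi$ parametrises the coadjoint orbit of $\Lambda$, the new field $M_i$ ranges over a finite-dimensional manifold of Darboux matrices, and $F$ depends only on $\Lambda$ and an auxiliary choice. Our main result, Theorem~\ref{main}, identifies the equations of motion, proves the closure relations and constructs solutions on the whole lattice. Its case $m=0$ contains \cite[Theorem~3.6]{CSV} and answers the question above. That case also follows from \cite{CDS} once the setting of Section~\ref{sec:dialg} is in place. The principal new points are the discrete directions and their quantisation (Theorem~\ref{quantum} and Corollary~\ref{pathint}).

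Several ingredients come from elsewhere. The geometric description of $r$-matrices is due to Abedin \cite{Ab}, and the factorisation method is that of \cite{RS}. B\"acklund transformations were identified with Hecke modifications in \cite{LOZ}. The function $F$ is modelled on the overlap of coherent states \cite{Pe}. Our propagators are analogues of the Hecke operators studied in \cite{EFK}, where these are related to Baxter's $Q$-operator for the Gaudin model.

Section~\ref{sec:orbits} constructs $F$. Section~\ref{sec:gaudin} sets up the models and proves the main theorem. Section~\ref{sec:quantum} treats the path integral, Section~\ref{sec:toda} the Toda--DST system, and Section~\ref{sec:concl} the limits of the results.

\section{Discrete Lagrangians on coadjoint orbits}\label{sec:orbits}

Let $K$ be a complex Lie group with Lie algebra $\kk$, and let $\Lambda\in\kk^*$ have stabiliser $K_\Lambda$. We write $\kappa\cdot\alpha$ for the coadjoint action. The kinetic term of \cite{CDS} is $\langle\Lambda,\varphi^{-1}\dd\varphi\rangle$. It is of first order, whereas a generic discretisation $F(\varphi^{-1}\sh\varphi)$ produces a second-order recursion with spurious solutions. The next lemma avoids these on every orbit, including orbits with no invariant polarisation.

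\begin{Lemma}\label{kinetic}
There are a neighbourhood $U$ of $1$ in $K$, a holomorphic function $F$ on $U$ with $F(1)=0$, and subsets $\ell_\pm\subset\kk^*$ with $\ell_+\cap\ell_-=\{\Lambda\}$, with the following properties. Write
\[
\dd F=\langle a(\kappa),\kappa^{-1}\dd\kappa\rangle=\langle b(\kappa),\dd\kappa\,\kappa^{-1}\rangle .
\]
\begin{enumerate}
\item[(a)] $a(\kappa)\in\ell_+$ and $b(\kappa)\in\ell_-$ for all $\kappa\in U$.
\item[(b)] An element $\kappa\in U$ fixes $\Lambda$ if and only if $a(\kappa)=b(\kappa)=\Lambda$.
\item[(c)] If $\kappa_1\kappa_2=\kappa_3\kappa_4$ with all $\kappa_j\in U\cap K_\Lambda$, then $F(\kappa_1)+F(\kappa_2)=F(\kappa_3)+F(\kappa_4)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The orbit of $\Lambda$ has the symplectic form $(u\cdot\alpha,v\cdot\alpha)\mapsto\langle\alpha,[u,v]\rangle$. In a Darboux chart, choose Lagrangian submanifolds $\ell_\pm$ which meet only at $\Lambda$, transversally. For $\kappa$ near $1$, the implicit function theorem gives a unique $a(\kappa)\in\ell_+$ near $\Lambda$ such that $b(\kappa):=\kappa\cdot a(\kappa)$ lies in $\ell_-$.

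Put $\theta=\langle a,\kappa^{-1}\dd\kappa\rangle$. Write the derivatives of $a$ along left-invariant vector fields $u,v$ as $u'\cdot a$ and $v'\cdot a$. The derivatives of $b$ are then $\kappa\cdot((u+u')\cdot a)$ and $\kappa\cdot((v+v')\cdot a)$. We find
\[
\dd\theta(u,v)=-\langle a,[u',v]+[u,v']+[u,v]\rangle=\langle a,[u',v']\rangle-\langle a,[u+u',v+v']\rangle .
\]
The two terms on the right vanish because $\ell_+$ and $\ell_-$ are isotropic. So $\theta=\dd F$ near $1$, which gives (a). Part (b) follows from the uniqueness of $a(\kappa)$. By (b), $F(e^u)=\langle\Lambda,u\rangle$ for small $u\in\kk_\Lambda$. Since $\Lambda$ vanishes on $[\kk_\Lambda,\kk_\Lambda]$, the Baker--Campbell--Hausdorff formula gives (c) after shrinking $U$.
\end{proof}

The function $F$ is often explicit. Suppose that $\kk=\mathfrak p_-+\mathfrak p_+$, where $\mathfrak p_\pm$ are subalgebras with $\langle\Lambda,[\mathfrak p_\pm,\mathfrak p_\pm]\rangle=0$. Let $\chi_\pm$ be the additive characters of the corresponding local groups with differential $\Lambda$, and take for $\ell_\pm$ the local orbits of $\Lambda$ under these groups. Then $a(p_-p_+)=p_+^{-1}\cdot\Lambda$, and
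\begin{equation}\label{gauss}
F(p_-p_+)=\chi_-(p_-)+\chi_+(p_+).
\end{equation}

\section{Generalised Gaudin models}\label{sec:gaudin}

\subsection{Lie dialgebra framework}\label{sec:dialg}

Let $\mathcal E$ be a vector bundle on a smooth connected projective curve $C$ over $\CC$. Let $\cG\subset GL(\mathcal E)$ be a closed subgroup scheme, flat over $C$, with connected reductive generic fibre. In characteristic zero it is smooth, and we write $\g\subset\operatorname{End}\mathcal E$ for its Lie algebra bundle. Choose a non-empty finite set $S\subset C$ outside which $\cG$ is locally a product with a connected reductive group $G$. The trace form on $\g$ is nondegenerate outside $S$.

Let $\g_S$ be the Lie algebra of tuples of formal Laurent sections of $\g$ at the points of $S$. Let $\g_-\subset\g_S$ consist of the expansions of the meromorphic sections which are regular outside $S$. Let $\g_+$ be a Lie algebra of Taylor series at $S$ which contains all series vanishing to a sufficiently high order. We call $(\cG,S,\g_+)$ a \emph{Gaudin datum} if
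\begin{equation}\label{split}
\g_S=\g_+\dotplus\g_- ,
\end{equation}
and we denote the projectors by $P_\pm$.

Any point can be added to $S$, with the full algebra of Taylor series as its component of $\g_+$. This preserves \eqref{split}, because $C\setminus S$ is affine and so every principal part at the new point is realised by a section. This is how sites are introduced. In particular, for $y\notin S$ there is a unique meromorphic section with a prescribed simple pole at $y$, no other poles outside $S$, and expansion at $S$ in $\g_+$. These sections form the \emph{kernel} $r(\cdot,y)$ of the datum.

Let $V$ be the space of formal Laurent $\g$-valued $1$-forms at $S$, paired with $\g_S$ by
\[
\langle Y,\xi\rangle=\sum_{x\in S}\Res_x\Tr(Y\xi).
\]
By Serre duality, $V_-=\g_-^\perp$ consists of the meromorphic $1$-forms which are regular outside $S$. By \eqref{split}, $V=\g_+^\perp\dotplus V_-$, and $V_-$ is the space of functionals on $\g_+$ that involve finitely many Taylor coefficients. Let $\mathcal P_-$ be the projector onto $V_-$.

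The jets of $\g_+$ integrate to a connected Lie subgroup of the group of jets of $\cG$. Let $\GG_+^0$ be its preimage in the group of Taylor sections. Let $\GG_+$ be any group of Laurent sections at $S$ which contains $\GG_+^0$ and normalises both $\GG_+^0$ and $\g_+$. We regard $\GG_+^0$ as its identity component. Except in Section~\ref{sec:toda}, the reader may take $\GG_+=\GG_+^0$.

Fix any $\Lambda\in V_-$. The \emph{Lax matrix} is the point
\begin{equation}\label{lax}
L=\varphi\cdot\Lambda=\mathcal P_-(\varphi\Lambda\varphi^{-1}),\qquad\varphi\in\GG_+ ,
\end{equation}
of its coadjoint orbit. When $\Lambda$ only involves the values of $\g_+$ at added sites $\zeta_a$, this is \eqref{gaudin}.

An \emph{invariant function} is a function $H(Y)=\Res_xP(Y)$ on $V$. Here $x\in S$, and $P$ is a fibrewise invariant polynomial map from $\g$-valued $1$-forms to $1$-forms, with coefficients meromorphic near $x$. Its gradient $\nabla H(Y)\in\g_S$ is equivariant, so it commutes with $Y$ and with the other gradients at $Y$.

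Finally, let $\Pi$ be the group of meromorphic sections of $\cG$ which are regular outside $S$ and lie in $\GG_+$ at $S$. A smooth path in $\Pi$ has logarithmic derivative in $\g_+\cap\g_-=0$, so it is constant.

\medskip\noindent\textbf{Cyclotomic models.}
Let $\sigma$ be an automorphism of order $T$ of $G\subset GL_n$ preserving the trace form, and let $\omega$ be a primitive $T$-th root of unity. Take $C=\mathbb P^1/\ZZ_T$, and let the sections of $\cG$ be the $G$-valued functions with $\sigma(f(\lambda))=f(\omega\lambda)$. They act on the direct image $\mathcal E$ of the trivial bundle of rank $n$. Let $S$ be the image of $\{0,\zeta_1,\dots,\zeta_N,\infty\}$, and let $\g_+$ consist of the Taylor series which vanish at $\infty$. This is the decomposition of \cite[Proposition~3.2]{CSV}, with the same pairing. Liouville's theorem gives $\Pi=\{1\}$. Now $\Lambda$ may have poles of any order.

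\begin{Proposition}\label{allr}
Up to gauge transformation, change of coordinate and rescaling, every nondegenerate solution of \eqref{cybe} for a simple Lie algebra $\mathfrak s$ is the kernel of a Gaudin datum.
\end{Proposition}

\begin{proof}
We use the following result of \cite[Sections~3 and~4, Theorem~B]{Ab}. There are an integral projective curve $C_0$ and a torsion-free coherent sheaf of Lie algebras $\mathcal A$ on it, with $H^0(\mathcal A)=H^1(\mathcal A)=0$. It is \'etale locally trivial with fibre $\mathfrak s$ near a smooth point, and its Szeg\H o kernel expands there to $r$, up to the stated equivalences.

Let $C$ be the normalisation of $C_0$, and let $\mathcal E$ be the pull-back of $\mathcal A$ modulo torsion. Let $\cG$ be the closure in $GL(\mathcal E)$ of the adjoint group of the generic fibre of $\mathcal E$. It is a flat subgroup scheme. Its Lie algebra contains $\ad\mathcal E$, with equality outside a finite set. Let $S$ contain this set, the points where $\cG$ is not reductive and connected, and all points above the singularities of $C_0$. Let $\g_+$ be the sum of the completed stalks of $\mathcal A$ below $S$. It has the required form, by the existence of the conductor. The map $\g_+\oplus\g_-\to\g_S$ has kernel $H^0(\mathcal A)$ and cokernel $H^1(\mathcal A)$, so \eqref{split} holds. The kernel of this datum is the Szeg\H o kernel.
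\end{proof}

This covers the $r$-matrices of \cite{AMS}, after expansion at a point where the residue on the diagonal does not vanish.

\subsection{Darboux matrices}

Choose finitely many disjoint closed discs in $C$ whose interiors cover $S$, each containing at most one point of $S$. Let $\mathcal C$ be the union of their boundaries. A \emph{factorisation} of a section $g$ of $\cG$ over $\mathcal C$ is an identity $g=\Phi^{-1}\Psi$ in which $\Psi$ is holomorphic outside the discs, while $\Phi$ is holomorphic inside them and has its expansion at $S$ in $\GG_+^0$.

\begin{Lemma}\label{fact}
Consider sections of $\cG$ which are holomorphic near $\mathcal C$.
\begin{enumerate}
\item[(a)] Let $g_y$ be a holomorphic family over a connected complex manifold, with $g_{y_0}=1$. There is an analytic subset $\Sigma\not\ni y_0$ such that, near each point outside $\Sigma$, the family has a factorisation holomorphic in $y$.
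\item[(b)] Every $g$ close enough to $1$ has a factorisation which depends holomorphically on $g$ and reduces to $\Phi=\Psi=1$ at $g=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathfrak G$ be the Banach space of H\"older sections of $\g$ over $\mathcal C$. Let $\mathfrak G_-$ consist of those which extend holomorphically outside, and $\mathfrak G_+$ of those which extend inside with expansion in $\g_+$. Then $\mathfrak G_+\cap\mathfrak G_-=0$. Since $C\setminus S$ is affine, Cauchy's formula writes any element of $\mathfrak G$ as a section holomorphic outside plus a section meromorphic inside with poles in $S$. Correcting both by an element of $\g_-$ gives $\mathfrak G=\mathfrak G_+\dotplus\mathfrak G_-$.

The projector $P$ onto $\mathfrak G_-$ differs from the Cauchy projector by a compact operator. Hence it commutes with $\Ad_{g_y}$ modulo compact operators, and $P\Ad_{g_y}$ is a holomorphic family of Fredholm operators on $\mathfrak G_-$. It is the identity at $y_0$, so it is invertible outside a proper analytic subset $\Sigma$. The complement of $\Sigma$ is connected, and on it $\mathfrak G=\mathfrak G_+\dotplus\Ad_g\mathfrak G_-$.

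Along a path from $y_0$ in this complement, write $\dot gg^{-1}=u+gvg^{-1}$ with $u\in\mathfrak G_+$ and $v\in\mathfrak G_-$. Solve the linear equations $\dot\Phi=-\Phi u$ and $\dot\Psi=\Psi v$ with initial value $1$. Then $\Phi g\Psi^{-1}$ is constant, so it equals $1$. Continuing along the rays of a coordinate ball gives holomorphic dependence on $y$. For (b), use the path $\exp(s\log g)$.
\end{proof}

A \emph{step} $\nu$ is a finite set $X\subset C\setminus S$ together with a conjugacy class of cocharacters $\nu_x$ of the fibre of $\cG$ at each $x\in X$. Let $\lambda_x$ be a coordinate vanishing at $x$, and let $G_x$ be the group of Taylor sections there. A \emph{Darboux matrix} of type $\nu$ is a meromorphic section $M$ of $\cG$, regular outside $S\cup X$, such that
\[
M\in\GG_+\ \text{ at }S,\qquad M\in G_x\lambda_x^{\nu_x}G_x\ \text{ at each }x\in X .
\]
Let $\D_\nu$ be the set of these. The cosets $(G_xM)_{x\in X}$ define a map from $\D_\nu$ to a product $\Gr_\nu$ of Schubert cells in affine Grassmannians. Its non-empty fibres are the sets $\Pi M$. Write $A$ for the algebra of Taylor sections of $\g$ at $X$, and put $B=MAM^{-1}$.

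\begin{Proposition}\label{darboux}
The set $\D_\nu$ is a complex manifold on which the map to $\Gr_\nu$ is a local biholomorphism. Under $\xi=\delta M\,M^{-1}$, its tangent space at $M$ consists of the meromorphic sections of $\g$ which are regular outside $S\cup X$, lie in $\g_+$ at $S$, and lie in $A+B$ at $X$. This space maps isomorphically onto both $(A+B)/A$ and $(A+B)/B$.
\end{Proposition}

\begin{proof}
Let $h$ run through a holomorphic family of convergent germs at $X$, near $1$, such that the cosets $G_xMh$ form a chart of $\Gr_\nu$. Factorise the section which equals $MhM^{-1}$ on small circles around $X$ and $1$ on small circles around $S$. Then $\Psi M$ continues as $\Phi Mh$ near $X$ and as $\Phi M$ near $S$. So it is a Darboux matrix with cosets $G_xMh$. Two local sections obtained in this way differ by a holomorphic family in $\Pi$, which is locally constant. They therefore form an atlas.

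Tangent vectors clearly satisfy the stated conditions. By \eqref{split} with $X$ added to $S$, the space of all sections satisfying them maps isomorphically onto $(A+B)/A$, which is the tangent space of $\Gr_\nu$. The same argument applied to $M^{-1}\xi M$ gives the isomorphism with $(A+B)/B$.
\end{proof}

\subsection{Lax equations}

Fix invariant functions $H_1,\dots,H_p$ and steps $\nu_1,\dots,\nu_m$ with pairwise disjoint supports $X_i$. The equations we want to describe are
\begin{equation}\label{laxeq}
\partial_kL=[P_+\nabla H_k(L),L],\qquad \sh_iL=M_iLM_i^{-1},\qquad M_i\in\D_{\nu_i}.
\end{equation}
We call a solution \emph{flat} if $(\sh_iM_j)M_i=(\sh_jM_i)M_j$ for all $i,j$. B\"acklund transformations are multivalued, and commute only for matching branches; see \cite{BPS} for the Toda case. The branches can be described as follows.

Write $L(x)$ for the value of $L/\dd\lambda_x$ at $x\notin S$. A cocharacter $\nu$ of the fibre at $x$ is \emph{adapted} to $L$ if it fixes $L(x)$ and $\ad L(x)$ is invertible modulo the centraliser of $\nu$. This says that $\nu$ is a nondegenerate zero of the vector field induced by $L(x)$ on the conjugacy class of $\nu$. So $\nu$ extends uniquely to a holomorphic family of cocharacters commuting with $L$ near $x$, which we also call $\nu$.

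We call $M$ adapted if, at each point $x$ of its support, $M\in G_x\lambda_x^{\nu}$ for such a family. A solution of \eqref{laxeq} is \emph{coherent} if all $M_i$ are adapted and, for each $x\in X_i$, the conjugacy class of the pair $(L(x),\nu)$ is independent of $n$. For $GL_n$ and $\nu=(1,0,\dots,0)$, this means that parallel edges use the same point of the spectral curve.

\begin{Lemma}\label{branch}
Consider a solution of \eqref{laxeq}.
\begin{enumerate}
\item[(a)] If $L(x)$ is regular semisimple for all $x\in X_i$, then $M_i$ is adapted.
\item[(b)] If the solution is coherent, then $(\sh_iM_j)M_i\bigl((\sh_jM_i)M_j\bigr)^{-1}\in\Pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is the description of an unramified affine Springer fibre \cite{KL}. After conjugation by $G_x$, we may assume that $L$ takes values in a Cartan subalgebra. The Iwasawa decomposition gives $M_i\in G_xu\lambda_x^\nu$, where $u$ is a Laurent section of a maximal unipotent subgroup with Lie algebra $\mathfrak n$. Then $uLu^{-1}$ is regular at $x$. The roots do not vanish on $L(x)$, so $u\mapsto uLu^{-1}$ is an isomorphism onto $L+\mathfrak n$ over $\CC[[\lambda_x]]$. Hence $u$ is regular, and $M_i\in G_x\lambda_x^\nu$.

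For (b), let $\nu$ be adapted. The centraliser of the semisimple part of $L(x)$ is connected, and its Lie algebra centralises $\nu$. Thus $\nu$ is determined by $L(x)$ and the conjugacy class of the pair. For $x\in X_i$ the matrix $M_j$ is regular at $x$, so coherence gives $\sh_j\nu=M_j\nu M_j^{-1}$. Both $(\sh_iM_j)M_i$ and $(\sh_jM_i)M_j$ therefore lie in $G_x\lambda_x^\nu$. The same argument applies at $X_j$, so their ratio is regular outside $S$.
\end{proof}

\subsection{Lagrangian multiform for the generalised Gaudin hierarchy}

Let $K$ be a finite-dimensional quotient of $\GG_+^0$ through which $\Lambda$ factors, for instance a group of jets. Take $U$ and $F$ from Lemma~\ref{kinetic} and pull them back to $\GG_+^0$. If $\Pi$ is finite, shrink $U$ so that $UUU^{-1}U^{-1}\subset K$ contains no non-trivial element of order at most $|\Pi|$.

The fields live on an open neighbourhood of $\ZZ^m\times\{0\}$ in $\ZZ^m\times\RR^p$. They are a smooth $\GG_+$-valued function $\varphi$ and smooth $\D_{\nu_i}$-valued functions $M_i$ on the edges, such that
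\[
\kappa_i:=\varphi^{-1}M_i^{-1}\,\sh_i\varphi\in U .
\]
This does not require $M_i$ to be close to $1$.

\begin{Theorem}\label{main}
For every Gaudin datum and every $\Lambda\in V_-$, the Lagrangians \eqref{lags} have the following properties.
\begin{enumerate}
\item[(i)] The fields make all the actions \eqref{action} critical if and only if they satisfy the Lax equations \eqref{laxeq}.
\item[(ii)] The closure relations \eqref{cl1} hold on all solutions.
\item[(iii)] The closure relation \eqref{cl2} holds on all flat solutions. If $\Pi$ is finite, in particular for cyclotomic models, it holds on all coherent solutions.
\item[(iv)] Let $\varphi_0\in\GG_+$ and $L_0=\varphi_0\cdot\Lambda$. Let $D_1,\dots,D_m$ be disjoint closed discs in $C\setminus S$, each carrying a holomorphic family $\nu_i$ of cocharacters adapted to $L_0$. Let the $i$-th step have type $\nu_i$ at $z_i$ and $\nu_i^{-1}$ at $w_i$, where $z_i,w_i$ are interior points of $D_i$. For $(z,w)$ outside a countable union of proper analytic subsets, there is a flat coherent solution near $\ZZ^m\times\{0\}$ with $\varphi(0,0)=\varphi_0$.
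\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Put $\eta=\delta\varphi\,\varphi^{-1}\in\g_+$, so that $\delta L=\mathcal P_-[\eta,L]$. Along an arc,
\begin{equation}\label{vararc}
\delta\int\sum_k\Lag_k\,\dd t^k=\langle\Lambda,\varphi^{-1}\delta\varphi\rangle\Big|_{\rm start}^{\rm end}
-\int\sum_k\bigl\langle\partial_kL-[P_+\nabla H_k,L],\eta\bigr\rangle\,\dd t^k .
\end{equation}
Since $[P_+\nabla H_k,L]=-[P_-\nabla H_k,L]$ lies in $V_-$, the integral gives exactly the first equation of \eqref{laxeq}.

On an edge we drop the index $i$, write a tilde for the shift, and put $\xi=\delta M\,M^{-1}$. Then
\begin{equation}\label{varedge}
\delta\Ld=\langle a(\kappa),\tilde\varphi^{-1}\delta\tilde\varphi\rangle-\langle b(\kappa),\varphi^{-1}\delta\varphi\rangle-\langle\tilde\varphi\cdot a(\kappa),\xi\rangle .
\end{equation}
So each segment of a path has a momentum at each of its ends. It is $\Lambda$ for an arc, $b(\kappa)$ at the initial point of an edge, and $a(\kappa)$ at its final point. The equation at a junction of two segments says that their momenta agree.

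Where an edge meets an arc, its momentum must be $\Lambda$. Where two edges follow each other, the common momentum lies in $\ell_+\cap\ell_-=\{\Lambda\}$. Each end of each edge occurs in a junction of one of these two kinds. By Lemma~\ref{kinetic}(b), the full set of junction equations is therefore equivalent to $\kappa\cdot\Lambda=\Lambda$ on every edge, that is, to
\begin{equation}\label{eqS}
\mathcal P_-(M^{-1}\tilde LM)=L .
\end{equation}

Given \eqref{eqS}, varying $M$ yields $\langle\tilde L,\xi\rangle=0$ for all tangent vectors $\xi$. By the residue theorem, this is
\[
\sum_{x\in X}\Res_x\Tr(\tilde L\xi)=0 .
\]
The form $\tilde L$ is regular at $X$, so it annihilates $A$, and $\xi$ fills $(A+B)/A$ by Proposition~\ref{darboux}. The equation thus says that $\tilde L$ annihilates $B=MAM^{-1}$. Equivalently, $M^{-1}\tilde LM$ is regular at $X$ and so lies in $V_-$. Together with \eqref{eqS}, this is equivalent to $M^{-1}\tilde LM=L$.

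(ii) Invariance of $H_k$ and \eqref{laxeq} give $\partial_jH_k=0$ and $\sh_iH_k=H_k$. With $\eta_j=\partial_j\varphi\,\varphi^{-1}$, we get
\[
\partial_j\Lag_k-\partial_k\Lag_j=-\langle L,[\eta_j,\eta_k]\rangle .
\]
On solutions $\mathcal P_-[\eta_j,L]=[P_+\nabla H_j,L]$, so we may replace $\eta_j$ by $P_+\nabla H_j$, and likewise $\eta_k$. The gradients commute with $L$, so the result is $-\langle L,[P_-\nabla H_j,P_-\nabla H_k]\rangle$. This vanishes because $V_-=\g_-^\perp$.

For the mixed relation, take $\delta=\partial_k$ in \eqref{varedge}. On solutions $a=b=\Lambda$ and the last term vanishes. What remains is $\sh_i(\Lag_k+H_k)-(\Lag_k+H_k)=\sh_i\Lag_k-\Lag_k$.

(iii) We have
\[
\kappa_i\,\sh_i\kappa_j=\varphi^{-1}\bigl((\sh_iM_j)M_i\bigr)^{-1}\sh_i\sh_j\varphi .
\]
On a flat solution this is symmetric in $i,j$. All four $\kappa$'s fix $\Lambda$, so Lemma~\ref{kinetic}(c) gives \eqref{cl2}. On a coherent solution, Lemma~\ref{branch}(b) shows that $\kappa_i\,\sh_i\kappa_j\,(\kappa_j\,\sh_j\kappa_i)^{-1}$ is conjugate to an element of $\Pi$. If $\Pi$ is finite, our choice of $U$ forces its image in $K$ to be trivial, and the same lemma applies.

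(iv) Use the discs $D_i$, with coordinates $\lambda$, together with small discs around $S$. Put
\[
g(n,t)=\Bigl(\frac{\lambda-z_i}{\lambda-w_i}\Bigr)^{n_i\nu_i}\ \text{ on }\partial D_i,\qquad
g(n,t)=\exp\Bigl(-\sum_kt^k\nabla H_k(L_0)\Bigr)\ \text{ around }S .
\]
For fixed $n$ this is holomorphic in $(z,w,t)$ and equals $1$ when $z=w$ and $t=0$. By Lemma~\ref{fact}(a), for $(z,w)$ outside a proper analytic subset it has a factorisation $\Phi^{-1}\Psi$ for $t$ near $0$. Exclude these subsets for all $n$, and choose one factorisation for each $n$, with $\Phi=\Psi=1$ at the origin. Define
\[
\varphi=\Phi|_S\,\varphi_0,\qquad M_i=(\sh_i\Psi)\Psi^{-1}.
\]
Since $g$ commutes with $L_0$, the forms $\Psi L_0\Psi^{-1}$ and $\Phi L_0\Phi^{-1}$ glue to an element of $V_-$. This element is $L=\varphi\cdot\Lambda$.

The matrix $M_i$ continues into $D_i$ as $(\sh_i\Phi)\bigl(\frac{\lambda-z_i}{\lambda-w_i}\bigr)^{\nu_i}\Phi^{-1}$, and into the other discs as $(\sh_i\Phi)\Phi^{-1}$. So it is a Darboux matrix, adapted by means of $\Phi\nu_i^{\pm1}\Phi^{-1}$, and $\kappa_i=1$. Coherence, flatness and $\sh_iL=M_iLM_i^{-1}$ are now immediate. Finally, differentiating $\Psi=\Phi g$ gives $\partial_k\Phi\,\Phi^{-1}-\partial_k\Psi\,\Psi^{-1}=\nabla H_k(L)$ around $S$, and the left-hand side vanishes on each $\partial D_i$. Hence $\partial_k\Phi\,\Phi^{-1}=P_+\nabla H_k(L)$ at $S$, which gives the remaining Lax equation.
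\end{proof}

For the cyclotomic datum with $m=0$ and the pole orders of \cite{CSV}, the coefficients $\Lag_k$ are those of \cite[Theorem~3.6]{CSV} up to a total derivative.

\medskip\noindent\textbf{A choice of branch is necessary.}
Take $G=GL_2$, $T=1$, $S=\{\infty\}$ and $\Lambda=\Lambda_\infty\dd\lambda$, with $\Lambda_\infty$ diagonal and not scalar. Here $K$ is abelian, $F$ is a character, and we may take $U=K$. The matrices $M=1+\frac{w-z}{\lambda-w}P$, with $P$ an idempotent of rank one, form a manifold $\D_\nu$. For $\varphi=1$ we have $\Ld=(w-z)\Tr(\Lambda_\infty P)$. Any assignment of $P=E_{11}$ or $E_{22}$ to the edges is a solution, and changing $P$ on a single edge destroys \eqref{cl2}. So (iii) cannot hold on all solutions.

\medskip\noindent\textbf{Continuum limit.}
Let $w=z-\eps$, let $\nu$ be adapted to $L$ at $z$, and let $\dot\nu\in\g$ be its generator. Lemma~\ref{fact}(b) gives the adapted Darboux matrix $M=1+\eps\xi+O(\eps^2)$, where $\xi$ lies in $\g_+$ at $S$ and has a simple pole of residue $-\dot\nu(z)$ at $z$. The residue theorem gives $\langle L,\xi\rangle=\Tr(\dot\nu L)(z)$. Since $\dd F(1)=\Lambda$,
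\[
F\bigl(\varphi(t)^{-1}M^{-1}\varphi(t+\eps)\bigr)=\eps\Bigl(\langle\Lambda,\varphi^{-1}\dot\varphi\rangle-\Tr(\dot\nu L)(z)\Bigr)+O(\eps^2).
\]
Every cocharacter of the centre of the centraliser of the semisimple part of $L(z)$ is adapted. The Hamiltonians $\Tr(\dot\nu L)(z)$ therefore determine that semisimple part, and with it all invariants of $L(z)$. In this sense the discrete Lagrangians generate the whole continuous hierarchy.

\section{Path independence of the propagator}\label{sec:quantum}

\subsection{The measure}

Choose a coordinate $u$ near each point of $X$. The pairing $\sum_{x\in X}\Res_x\Tr(\,\cdot\,\cdot\,)\dd u$ satisfies $A^\perp=A$ and $B^\perp=B$. It therefore pairs $A/(A\cap B)$ perfectly with $B/(A\cap B)$. Decompose tangent vectors to $\D_\nu$ at $X$ as $\xi=\xi_A+\xi_B$, and put
\[
\Theta(\xi,\xi')=\sum_{x\in X}\Res_x\Tr(\xi_A\,\xi'_B)\,\dd u .
\]
This is well defined, and it is nondegenerate by Proposition~\ref{darboux}. It need not be skew-symmetric. Its determinant $\varpi$ is a nowhere vanishing section of the square of the canonical bundle of $\D_\nu$. The square root of $\varpi$ plays the role of the Beilinson--Drinfeld half-form in the Hecke operators of \cite{EFK}.

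\begin{Proposition}\label{measure}
Let $\D_1,\D_2$ belong to steps with disjoint supports, and let $\D_{12}$ belong to their union. The map $(M_1,M_2)\mapsto M_2M_1$ pulls $\varpi_{12}$ back to $\varpi_1\varpi_2$.
\end{Proposition}

\begin{proof}
Its differential is $\xi=\xi_2+\Ad_{M_2}\xi_1$. Near $X_1$ we have $\xi_2\in A$, and $\Ad_{M_2}$ preserves $A$ and the pairing and carries $B_1$ to $B$. Near $X_2$ we have $B=B_2$ and $\Ad_{M_2}\xi_1\in B$. So the maps $(\xi_1,\xi_2)\mapsto\xi\bmod A$ and $(\xi_1,\xi_2)\mapsto\xi\bmod B$ are both block triangular with respect to $X_1\sqcup X_2$. Their diagonal blocks are the corresponding maps for $M_1$ and $M_2$, the first composed with $\Ad_{M_2}$. The pairing is block diagonal, so the determinants multiply.
\end{proof}

\subsection{The integration cycles}

Consider first the rational datum: $C=\mathbb P^1$ with coordinate $u$, constant group $G$, $S=\{\infty\}$, and $\g_+$ the series vanishing at $\infty$. Let $\D^0$ belong to the step with an arbitrary type $\nu$ at $u=1$ and $\nu^{-1}$ at $u=-1$. Allowing the cosets to lie in the closures of the two cells gives an open subset $\overline\D{}^0$ of a product of two Schubert varieties. Its points are rational maps $N\colon\mathbb P^1\to G$ with $N(\infty)=1$. We use three standard facts.
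\begin{itemize}
\item These Schubert varieties are normal with rational singularities, and the complement of the open cell has codimension at least two \cite[Theorem~8.2.2]{Ku}. Hence a top form on the open cell, or on a product of such cells, extends holomorphically to a resolution. The same holds locally.
\item They have resolutions which are equivariant for the group of Taylor series and are isomorphisms over the open cell \cite[Chapter~3]{Ko}.
\item Fix a compact form of $G$, with antiholomorphic involution $\tau$. The maps $N\in\overline\D{}^0$ which take values in it on $i\RR$ form a compact set $Z$. Taking the coset at $u=1$ maps $Z$ bijectively onto the first Schubert variety. This is the Iwasawa decomposition of the loop group \cite[Chapter~8]{PS}.
\end{itemize}
The set $Z$ is the fixed locus of $N(u)\mapsto\tau(N(-\bar u))$. This involution identifies the second Schubert variety with the complex conjugate of the first. If $Y$ is an equivariant resolution of the first, then $Y\times\bar Y$ resolves the product. The set $Z$ lifts to the diagonal, a compact oriented real manifold of middle dimension. Integrals over $Z$ will be taken on this lift.

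Tangent vectors to $\D^0$ are $O(1/u)$ at infinity, so
\[
\Theta^0(\xi,\xi')+\Theta^0(\xi',\xi)=\sum_{u=\pm1}\Res\Tr(\xi\xi')\,\dd u=0 .
\]
Thus $\Theta^0$ is skew-symmetric. Its Pfaffian $\Omega^0$ is a volume form on $\D^0$, and it extends to the resolution of $\overline\D{}^0$. The involution takes $\Theta^0$ to minus its complex conjugate. On the connected manifold $Z\cap\D^0$, the form $\Omega^0$ therefore has constant phase and no zeros. Hence $\int_Z\Omega^0\neq0$.

Now return to an arbitrary Gaudin datum. Fix disjoint discs $D_i\subset C\setminus S$, with coordinates $\lambda_i$ vanishing at their centres and trivialisations of $\cG$. Let the $i$-th step have an arbitrary type $\nu_i$ at $\lambda_i=\eps_i$ and $\nu_i^{-1}$ at $\lambda_i=-\eps_i$. We use $u_i=\lambda_i/\eps_i$ to define $\Theta$.

Let $I$ be a set of indices, and let $N=(N_i)_{i\in I}$ lie in a fixed relatively compact neighbourhood of $Z_I=\prod_{i\in I}Z_i$. Let $g=N_i(\lambda_i/\eps_i)$ on $\partial D_i$ for $i\in I$, and $g=1$ on the other circles. Then $g=1+O(\eps)$, so Lemma~\ref{fact}(b) applies. The factor $\Psi$ continues into $D_i$ as $\Phi N_i$. This defines a meromorphic section $M_I(N)$ which has the same cosets as $N$, depends holomorphically on $N$, and is close to $1$ in $\GG_+^0$ at $S$. On $\prod_i\D_i^0$ it is a Darboux matrix.

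\begin{Lemma}\label{root}
For small $\eps$, the pull-back of $\varpi_I$ by $M_I$ is the square of a form $\Omega_I$ which is holomorphic on the resolution near $Z_I$. Moreover, $\Omega_I/\prod_{i\in I}\Omega_i^0$ tends to $1$ uniformly near $Z_I$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
Write $\eta=\delta N_i\,N_i^{-1}=\eta_A+\eta_B$ in $D_i$. For $M_I=\Phi N_i$ we may take $\xi_A=\delta\Phi\,\Phi^{-1}+\Ad_\Phi\eta_A$ and $\xi_B=\Ad_\Phi\eta_B$. Hence
\[
\Theta(\xi,\xi')=\sum_{i\in I}\Bigl(\Theta_i^0(\eta,\eta')+\sum_{u_i=\pm1}\Res\Tr\bigl(\Phi^{-1}\delta\Phi\;\eta_B'\bigr)\,\dd u_i\Bigr).
\]
Here $\Phi^{-1}\delta\Phi=O(\eps)$ on $D_i$. So the function $f=\varpi_I/(\prod_i\Omega_i^0)^2$ tends to $1$ locally uniformly on $\prod_i\D_i^0$. By normality, $f$ extends across the complement, which has codimension at least two. By the maximum principle on the resolution, the convergence is uniform near $Z_I$. Take $\Omega_I=\sqrt f\prod_i\Omega_i^0$.
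\end{proof}

In particular $\int_{Z_I}\Omega_I\ne0$ for small $\eps$. We write $\EE_I$ for integration over $Z_I$ against $\Omega_I/\int_{Z_I}\Omega_I$. The image of $M_I$ in $K$ is near $1$, so it lifts to the universal cover $\widetilde K$.

\subsection{The quantum closure relation}

\begin{Theorem}\label{quantum}
For every Gaudin datum and all cocharacters $\nu_i$, there is $\eps_0>0$ with the following property. If $0<|\eps_i|<\eps_0$ for all $i$, then for every holomorphic function $f$ on $\widetilde K$ and all $i\ne j$,
\[
\EE_i\EE_j\,f(M_jM_i)=\EE_i\EE_j\,f(M_iM_j).
\]
\end{Theorem}

\begin{proof}
Take $i=1$ and $j=2$. The section $M_1(N_1)$ is regular and close to $1$ on $D_2$. Its germs at the two points of $X_2$ act on the right on the two Schubert varieties there. Denote this action by $N_2*M_1$, and put
\[
R(N_1,N_2)=\bigl(N_1,\;N_2*M_1(N_1)\bigr).
\]
The sections $M_2(N_2)M_1(N_1)$ and $M_{12}(R(N_1,N_2))$ have the same cosets at $X_1\cup X_2$. So they differ by an element of $\Pi$. This element depends smoothly on $\eps$, so it is constant along rays, and it tends to $1$ as $\eps\to0$. Hence $M_2M_1=M_{12}\circ R$. Proposition~\ref{measure} now gives $R^*\Omega_{12}=c\,\Omega_1\wedge\Omega_2$ near $Z_1\times Z_2$, where $c=\pm1$.

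By equivariance, $R$ lifts to the resolution. Replacing $M_1$ by $\exp(s\log M_1)$, with $0\le s\le1$, gives a homotopy from the lift of $Z_1\times Z_2$ to its image under $R$. For small $\eps$ the homotopy stays in the region where $f(M_{12})\Omega_{12}$ is a holomorphic top form, and hence closed. By Stokes' theorem,
\[
c\int_{Z_1\times Z_2}f(M_2M_1)\,\Omega_1\wedge\Omega_2=\int_{Z_1\times Z_2}f(M_{12})\,\Omega_{12}.
\]
Dividing by the same identity for $f=1$ gives $\EE_1\EE_2\,f(M_2M_1)=\EE_{12}\,f(M_{12})$. The right-hand side is symmetric in the two indices.
\end{proof}

To obtain a path integral, suppose that $\kk$ is reductive and that $\Lambda/\hbar$ is the highest weight of a finite-dimensional irreducible representation $\varrho$ of $\widetilde K$. This is the case of the spin chains \eqref{gaudin} with dominant integral weights, where $K=G^N$. It also includes cyclotomic chains with a simple pole at the origin and a constant term at infinity.

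Let $v$ be a highest weight vector and $v^*$ the dual weight vector. Formula \eqref{gauss} for two opposite Borel subalgebras gives
\[
e^{F(\kappa)/\hbar}=\langle v^*,\varrho(\kappa)v\rangle ,
\]
which is holomorphic on all of $\widetilde K$. Let $\Gamma$ be a lattice path with only forward steps. Define its \emph{propagator} by integrating $e^{S_\Gamma/\hbar}$ over all interior fields. We use $\EE_i$ for the Darboux matrix on an edge in direction $i$. We integrate $\varphi$ at each interior vertex over the compact form of the semisimple part of $\widetilde K$, with Haar measure of total mass $\dim\varrho$.

\begin{Corollary}\label{pathint}
For $0<|\eps_i|<\eps_0$, the propagator depends only on the end points of $\Gamma$ and the values of $\varphi$ there. The bound $\eps_0$ is independent of $\varrho$, $\hbar$ and the length of $\Gamma$.
\end{Corollary}

\begin{proof}
By Schur's lemma, the integral of $\varrho(\varphi)\,v\,v^*\varrho(\varphi)^{-1}$ is the identity. For a path with steps $i_1,\dots,i_s$, the propagator is therefore
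\[
\bigl\langle v^*,\varrho(\varphi_{\rm start})^{-1}Q_{i_1}\cdots Q_{i_s}\,\varrho(\varphi_{\rm end})v\bigr\rangle,\qquad Q_i=\EE_i\,\varrho(M_i)^{-1}.
\]
Theorem~\ref{quantum}, applied to the matrix entries of $\varrho^{-1}$, shows that the $Q_i$ commute.
\end{proof}

\section{A realisation: the coupled Toda--DST system}\label{sec:toda}

Take the cyclotomic datum with $G=GL_T$, $\sigma(E_{ij})=\omega^{j-i}E_{ij}$ and one site $\zeta$. Indices are taken modulo $T$. Put $J=\sum_iE_{i,i+1}$, and let $c$ be a constant diagonal matrix. The coupled system of \cite[Section~4.3]{CSV} corresponds to
\[
\Lambda=\Bigl(\frac{J^{-1}}{\lambda^2}+\frac{\beta c}{\lambda}+\frac\beta T\sum_{k=0}^{T-1}\frac{\sigma^kE_{11}}{\lambda-\omega^k\zeta}+(1+\beta)J\Bigr)\dd\lambda .
\]

\medskip\noindent\textbf{Darboux matrices.}
Enlarge $\GG_+^0$ by the element $\gamma=-\lambda J$ at infinity. It normalises $\g_+$ and fixes $\Lambda$ under the coadjoint action. Counting the degree of the determinant shows that $\Pi$ is still trivial. The same count shows that the Darboux matrices of type $(1,0,\dots,0)$ at $z$ are
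\[
M=\mu-\lambda J,\qquad\mu=\operatorname{diag}(\mu_1,\dots,\mu_T),\qquad\prod_i\mu_i=z^T .
\]

\medskip\noindent\textbf{Lagrangian description.}
By \eqref{gauss}, $F$ is the sum of the three functions
\[
F_0\bigl(h(1+\lambda sJ)\bigr)=\beta\Tr(c\log h)+\Tr s,\qquad F_\zeta(\kappa)=\beta\log\kappa_{11},\qquad F_\infty(1+\xi/\lambda)=-(1+\beta)\Tr(J\xi),
\]
where $h$ and $s$ are diagonal.

At the origin write $\varphi=e^{-q}(1+\lambda sJ)$, with $q$ diagonal. The Toda momenta are $p_i=s_i-s_{i-1}$. At $\zeta$, let $\mathbf x$ be the first column of $\varphi$ and $\mathbf X^{\top}$ the first row of $\varphi^{-1}$, so that $\mathbf X^\top\mathbf x=1$. At infinity, $\varphi$ gains a factor $\gamma$ at each step, and its remaining part contributes only a total difference. With $h_i=e^{q_i-\tilde q_i}/\mu_i$, formula \eqref{lags} becomes
\[
\Ld=\sum_i\Bigl(\tilde s_i-s_i\frac{h_{i+1}}{h_i}+\frac{e^{\tilde q_i-\tilde q_{i+1}}}{\mu_{i+1}}+\beta c_i\log h_i-(1+\beta)\mu_i\Bigr)+\beta\log\bigl(\mathbf X^\top(\mu-\zeta J)^{-1}\tilde{\mathbf x}\bigr).
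\]
The $s_i$ are Lagrange multipliers which force $h$ to be scalar. A common shift of the $q_i$ at a vertex is a gauge symmetry, and we use it to set $h=1$. Up to a total difference, this leaves
\begin{equation}\label{todadst}
\Ld=\sum_i\bigl(e^{\tilde q_i-q_{i+1}}-(1+\beta)e^{q_i-\tilde q_i}\bigr)+\beta\log\Bigl(\mathbf X^\top\bigl(e^{q-\tilde q}-\zeta J\bigr)^{-1}\tilde{\mathbf x}\Bigr),
\end{equation}
subject to $\sum_i(q_i-\tilde q_i)=T\log z$.

By Theorem~\ref{main}, these Lagrangians for different values of $z^T$ form a multiform together with the continuous Lagrangians of \cite{CSV}, once the total derivatives dropped on either side are restored. At $\beta=0$, formula \eqref{todadst} is the familiar generating function for the B\"acklund transformation of the periodic Toda chain \cite{BPS,PG}.

\section{Conclusion}\label{sec:concl}

The multiform of the cyclotomic Gaudin model extends to every nondegenerate $r$-matrix of a simple Lie algebra, to all pole orders and orbits, and to discrete time. The discrete closure relation needs a consistent choice of branches, and the example after Theorem~\ref{main} shows that this cannot be dropped. For a general orbit, the function $F$ is defined only near the identity and depends on the choice of $\ell_\pm$. It is explicit whenever \eqref{gauss} applies.

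The quantum statement is less complete than the classical one. Theorem~\ref{quantum} holds for every Gaudin datum and every cocharacter, but only for small steps. Corollary~\ref{pathint} is further restricted to finite-dimensional representations and to paths with forward discrete steps. We have not treated backward steps, continuous directions in the path integral, or the infinite-dimensional representations needed for the Toda chain.

\end{document}
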